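\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Boundary-driven XXZ chains]{Fractal current and limit fluctuations for boundary-driven XXZ spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the steady state of the quantum XXZ chain with a source at one end and a sink at the other, as the number $n$ of spins goes to infinity. We find the asymptotics of the current for every anisotropy $\Delta$ and every coupling strength. For $\Delta=\cos\lambda\in(-1,1)$ the current converges, and its limit is continuous at irrational $\lambda/\pi$ and discontinuous at every rational $\lambda/\pi$. The magnetization has Brownian fluctuations at rational points, while for a Baire generic anisotropy its fluctuations are of almost macroscopic size along a subsequence. For $|\Delta|=1$ we prove the $n^{-2}$ law and the cosine profile predicted by Prosen, together with a functional central limit theorem and a large deviation principle. For $|\Delta|>1$ we obtain the exact asymptotics of the current and the law of the domain wall. To find the current for $|\Delta|\le1$, we write the matrix product solution through moments of orthogonality measures, as Bryc and Wang did for the open asymmetric exclusion process.
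\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
The boundary-driven XXZ chain is a standard model of an interacting quantum system far from equilibrium. It plays the role that the open asymmetric simple exclusion process (ASEP) plays among classical systems; see the reviews \cite{Pro15,LPS}. The chain consists of $n\ge2$ spins with Hamiltonian
\[
\mathcal H=\sum_{j=1}^{n-1}\left(2\sigma_j^+\sigma_{j+1}^-+2\sigma_j^-\sigma_{j+1}^++\Delta\sigma_j^z\sigma_{j+1}^z\right),\qquad \Delta\in\mathbb R,
\]
where $\sigma^z$ and $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$ are the Pauli matrices. One reservoir flips the first spin up, and another flips the last spin down. The density matrix solves the Lindblad equation
\begin{equation}\label{eq:lindblad}
\dot\rho=-i[\mathcal H,\rho]+\eps\sum_{L\in\{\sigma_1^+,\sigma_n^-\}}\left(2L\rho L^*-L^*L\rho-\rho L^*L\right),\qquad\eps>0.
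\end{equation}
It has a unique steady state $\rho_n$ \cite{Pro12}.

We consider two observables. The first is the \emph{current}
\[
J_n=\operatorname{tr}\left[\rho_n\, i(\sigma_j^+\sigma_{j+1}^--\sigma_j^-\sigma_{j+1}^+)\right],
\]
which does not depend on $j$. For the second, measure $\sigma_1^z,\dots,\sigma_n^z$. The outcome $\tau\in\{-1,1\}^n$ has law $\PP_n(\tau)=\langle\tau|\rho_n|\tau\rangle$. The \emph{cumulative magnetization} is the random function $h_n\in C[0,1]$ that interpolates linearly the values
\[
h_n(j/n)=\tau_1+\dots+\tau_j,\qquad j=0,\dots,n.
\]

Prosen \cite{Pro11b} found $\rho_n$ in matrix product form for every $n$. His work distinguishes three phases.
\begin{enumerate}
\item \emph{Easy-plane phase}, $\Delta=\cos\lambda$ with $0<\lambda<\pi$. If $\lambda/\pi$ is rational, the matrices are finite and $\lim J_n$ is given by a Perron eigenvalue. Otherwise they are infinite and quasi-periodic.
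\item \emph{Isotropic point}, $|\Delta|=1$. A scaling ansatz, supported by numerics, gives $J_n\sim\pi^2/(\eps n^2)$, the profile $\cos\pi x$ and long-range correlations \cite{Pro11b,Pro15}. Buča and Prosen \cite{BP} extended this calculation to higher correlations.
\item \emph{Easy-axis phase}, $|\Delta|>1$. Numerics show a domain wall and an exponentially small current \cite{BCPR,Pro11b}.
\end{enumerate}
To our knowledge, the limit $n\to\infty$ has been established rigorously only at the countably many rational points in the first item. There is evidence that the rational points do not represent the rest of the phase. A lower bound for the Drude weight depends on $\Delta$ in a fractal way \cite{Pro11a}, and the Fisher information of $\rho_n$ is sensitive to the rationality of $\lambda/\pi$ \cite{MP}. A fractal dependence of the magnetization on $\Delta$ was also found for a chain with a coherent drive \cite{Yao}.

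For the open ASEP the corresponding questions are well understood. Bryc and Wang \cite{BW} obtained the limit fluctuations throughout the fan region. They used a representation from \cite{BWes}, in which the matrix product becomes a moment of Askey--Wilson measures indexed by the Laplace variable, and they read off each phase from the upper edge of these measures. Their approach has since been applied to the open KPZ equation \cite{CK,HW}. Here we use the moments of a single orthogonality measure in a similar way, to find the current of the quantum chain for $|\Delta|\le1$.

\subsection{Main results}
Throughout, $\eps>0$ is fixed and
\[
g=\Delta^2-1+\eps^2/4 .
\]
We begin with the easy-plane phase. For $\Delta=\cos\lambda$ put
\[
d(\theta)=1+g\frac{\sin^2\theta}{\sin^2\lambda},\qquad
b(\theta)=\frac{|\sin(\theta+\lambda)|}{\sin\lambda}\sqrt{\eps^2+g^2\frac{\sin^2\theta}{\sin^2\lambda}} .
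\]
Let $H_{\lambda,\theta}$ be the symmetric tridiagonal operator on $\ell^2(\Z)$ with entries
\[
H_{\lambda,\theta}(k,k)=d(\theta+k\lambda),\qquad H_{\lambda,\theta}(k,k+1)=\tfrac12 b(\theta+k\lambda),
\]
and define
\[
\Lambda(\lambda)=\|H_{\lambda,0}\|,\qquad \Lambda^*(\lambda)=\max_\theta\|H_{\lambda,\theta}\|.
\]

\begin{theorem}[Current in the easy-plane phase]\label{T1}
For every $\lambda\in(0,\pi)$,
\[
\lim_{n\to\infty}J_n=J(\lambda):=\frac{\eps}{2\Lambda(\lambda)} .
\]
The function $J^*=\eps/(2\Lambda^*)$ is positive and continuous on $(0,\pi)$. If $\lambda/\pi$ is irrational, then $J(\lambda)=J^*(\lambda)$. If $\lambda/\pi=p/m$ in lowest terms, then
\[
0<J(\lambda)-J^*(\lambda)\le C/m,
\]
where $C$ is locally bounded in $\lambda$. Consequently $J$ is continuous at $\lambda$ if and only if $\lambda/\pi$ is irrational.
\end{theorem}

Thus the current has an upward spike at each rational point, like Thomae's function. For example, if $\eps=2$, the limit current is $1/2$ at $\Delta=0$, but it tends to $\sqrt2-1$ as $\Delta\to0$. When $\eps=2\sin\lambda$, the function $J^*$ is determined by the upper edge of Hofstadter's butterfly; see Remark \ref{rem:harper}.

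The magnetization is also sensitive to the arithmetic of $\lambda$. We write $\Rightarrow$ for weak convergence in $C[0,1]$, and $\B$ for a standard Brownian motion.

\begin{theorem}[Magnetization in the easy-plane phase]\label{T2}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\lambda\in(0,\pi)$, $\|h_n\|_\infty/n\to0$ in probability.
\item[(ii)] If $\lambda/\pi$ is rational, then $h_n/\sqrt n\Rightarrow\sqrt D\,\B$, with $D>0$ given by \eqref{eq:D}.
\item[(iii)] For every positive sequence $a_n=o(n)$, there is a dense $G_\delta$ set of $\lambda\in(0,\pi)$ on which $\limsup_n\PP_n(\|h_n\|_\infty>a_n)=1$.
\end{enumerate}
\end{theorem}

By (iii), the bound in (i) cannot be improved for all $\lambda$ at once. We do not determine the order of the fluctuations for Lebesgue almost every $\lambda$.

For the isotropic point, introduce
\[
V(x)=\frac x4-\frac{\sin2\pi x}{8\pi},\qquad f(x)=\sin\pi x-\pi x\cos\pi x,
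\]
and let $\mathbb G$ be the centered continuous Gaussian process on $[0,1]$ with
\begin{equation}\label{eq:cov}
\E\,\mathbb G_x\mathbb G_{x'}=\frac{f(x)f(1-x')}{2\pi^2},\qquad x\le x'.
\end{equation}
Put $\Phi(m)=\frac{1+m}2\log\frac{1+m}2+\frac{1-m}2\log\frac{1-m}2$ for $|m|\le1$, and $\Phi(m)=\infty$ otherwise. Let $\operatorname{AGM}$ denote the arithmetic--geometric mean.

\begin{theorem}[Isotropic point]\label{T3}
Suppose $|\Delta|=1$.
\begin{enumerate}
\item[(i)] As $n\to\infty$,
\[
\frac{\eps}{2J_n}=\eps^2\left(\frac{(4n-3)^2}{32\pi^2}-\frac{1+\pi^{-2}}{32}\right)+1+O(n^{-1}).
\]
\item[(ii)] With $\B$ and $\mathbb G$ independent,
\[
\frac1{\sqrt n}\left\{h_n(x)-\frac n\pi\sin\pi x\right\}_{x\in[0,1]}\Rightarrow\left\{\B_{V(x)}+\mathbb G_x\right\}_{x\in[0,1]}.
\]
\item[(iii)] The functions $h_n/n$ satisfy a large deviation principle in $C[0,1]$ with speed $n$ and good rate function
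\[
I(\phi)=2\log\frac2{e\pi}+\inf_\psi\int_0^1\left(\Phi(\phi')+\Phi(\phi'-2\psi')-2\log\psi\right)dx
\]
for Lipschitz $\phi$ with $\phi(0)=0$, and $I(\phi)=\infty$ otherwise. The infimum is over Lipschitz $\psi\ge0$ with $\psi(0)=\psi(1)=0$. Moreover, for all real $t$,
\begin{equation}\label{eq:agm}
\lim_{n\to\infty}\frac1n\log\E\, e^{th_n(1)}=2\log\operatorname{AGM}(e^{t/2},e^{-t/2}).
\end{equation}
\end{enumerate}
\end{theorem}

An expansion of the form (i) was proposed in \cite{Pro11b}, with a numerical value in place of $(1+\pi^{-2})/32$. The mixed derivative of \eqref{eq:cov} is $-\frac{\pi^2}2x(1-x')\sin\pi x\sin\pi x'$, which is the long-range correlation predicted in \cite{Pro15}. Parts (ii) and (iii) are quantum counterparts of the ASEP results in \cite{DEL,BW} and \cite{DLS}.

In the remaining phase the fluctuations stay bounded. Let $|\Delta|=\cosh\eta$ with $\eta>0$, and put
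\[
c_j=\frac{n+1}2-j,\qquad \vartheta_n=\sum_{m\in n+2\Z}e^{-\eta m^2/2}.
\]

\begin{theorem}[Easy-axis phase]\label{T4}
If $|\Delta|=\cosh\eta>1$, then
\[
J_n\sim\frac{4\eps\sinh^2\eta}{g}\,\frac{\vartheta_{n-1}}{\vartheta_n}\,e^{-\eta(n-1/2)} .
\]
The total variation distance between $\PP_n$ and the probability measure proportional to
\[
\exp\Big(\eta\sum_{j=1}^nc_j\tau_j-\frac\eta4\Big(\sum_{j=1}^n\tau_j\Big)^2\Big)
\]
tends to zero.
\end{theorem}

Section \ref{sec:overview} outlines the method, and Section \ref{sec:prelim} recalls the steady state and derives the representations that we use. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec:plane}, Theorem \ref{T3} in Section \ref{sec:iso}, and Theorem \ref{T4} in Section \ref{sec:axis}.

\subsection{Overview of the proof}\label{sec:overview}
The matrix product solution yields the identities
\begin{equation}\label{eq:main}
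\E\, e^{th_n(1)}=\frac{\int x^n\,\nu_t(dx)}{\int x^n\,\nu_0(dx)},\qquad
J_n=\frac\eps2\,\frac{\int x^{n-1}\,\nu_0(dx)}{\int x^n\,\nu_0(dx)},
\end{equation}
where $\nu_t$ is an orthogonality measure for an explicit three-term recurrence. As in \cite{BW}, the Laplace variable has become the parameter of the measure, and large $n$ probes the top of the measure.

In the easy-plane phase $\nu_0$ has compact support, and its upper edge is $\Lambda(\lambda)$. One off-diagonal coefficient of the recurrence vanishes when $\lambda/\pi$ is rational. Shifting the phase by $\theta$ reopens that bond to first order in $|\theta|$, and this raises the edge. An irrational $\lambda/\pi$ samples all phases, which explains the jumps of $J$.

At the isotropic point $\nu_0$ belongs to the Askey--Wilson scheme: it is a continuous dual Hahn measure. Its support is unbounded, and its exponential tail determines the current.

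In \cite{BW} the measures for different $t$ are linked by a Markov process, which handles joint laws. We know of no such process here. For joint laws we instead expand the same tridiagonal matrices over lattice paths, as in \cite{DEL}. This splits $h_n$ into a random walk and a nonnegative path, in parallel with the Brownian motion and the Brownian excursion of the ASEP.

\section{The steady state and its generating function}\label{sec:prelim}

\subsection{Matrix product solution}
Write $\Delta=\cos\lambda$, with $\lambda$ possibly complex. The quantities $\cos k\lambda$ and $[k]=\sin k\lambda/\sin\lambda$ are polynomials in $\Delta$, so they are real and defined for every real $\Delta$. The following is the main result of \cite{Pro11b}; see also \cite{Pro15}.

\begin{theorem}[Prosen]\label{thm:prosen}
Let
\[
A_0=\sum_{k\ge0}a^0_k|k\rangle\langle k|,\qquad A_+=\sum_{k\ge0}a_k^+|k\rangle\langle k+1|,\qquad A_-=\sum_{k\ge0}a_k^-|k+1\rangle\langle k|,
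\]
where
\[
a^0_k=\cos k\lambda+\frac{i\eps}2[k],\qquad a_k^+a_k^-=[k+1]\Big(i\eps\cos k\lambda+\big(\Delta^2-1-\tfrac{\eps^2}4\big)[k]\Big).
\]
Then $\rho_n=SS^*/\operatorname{tr}(SS^*)$, where $\sigma^0$ is the identity and
\[
S=\sum_{s\in\{0,+,-\}^n}\langle0|A_{s_1}\cdots A_{s_n}|0\rangle\,\sigma^{s_1}\otimes\dots\otimes\sigma^{s_n}.
\]
\end{theorem}

Only the products $a_k^+a_k^-$ enter $S$. Since $\cos^2k\lambda=1+(\Delta^2-1)[k]^2$,
\begin{equation}\label{eq:db}
d_k:=|a^0_k|^2=1+g[k]^2,\qquad b_k:=|a_k^+a_k^-|=\big|[k+1]\big|\sqrt{\eps^2+g^2[k]^2}.
\end{equation}
These numbers depend on $\Delta$ only through $\Delta^2$. For $|\Delta|<1$ they equal $d(k\lambda)$ and $b(k\lambda)$.

\subsection{Generating function via orthogonality measures}
Let $T_t$ be the symmetric tridiagonal matrix indexed by $\{0,1,\dots\}$ with
\[
T_t(k,k)=d_k\cosh t,\qquad T_t(k,k+1)=b_k/2 .
\]
Let $\nu_t$ be an orthogonality measure for the associated recurrence, so that $\int x^n\nu_t(dx)=T_t^n(0,0)$ for all $n$. Write $T=T_0$ and $Z_n=T^n(0,0)$.

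For a pair $\tau,\tau'\in\{-1,1\}^n$, define the \emph{gap path}
\[
k_j=\frac12\sum_{i\le j}(\tau_i-\tau_i'),\qquad j=0,\dots,n.
\]
Call the pair \emph{admissible} if $k_j\ge0$ for all $j$ and $k_n=0$. An admissible pair has weight $\prod_{j=1}^n\omega(k_{j-1},k_j)$, where
\[
\omega(k,k)=d_k,\qquad\omega(k,k+1)=\omega(k+1,k)=b_k .
\]

\begin{proposition}\label{prop:rep}
The admissible pairs have total weight $2^nZ_n$, and $\PP_n$ is the $\tau$-marginal of the normalized weights. The gap path has law $Z_n^{-1}\prod_jT(k_{j-1},k_j)$. Given the gap path,
\begin{equation}\label{eq:split}
h_n(j/n)=k_j+R_j,
\end{equation}
where $R_j$ is a sum of independent fair signs, one for each flat step up to time $j$. Moreover, \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
We have $\langle\tau|SS^*|\tau\rangle=\sum_{\tau'}|\langle\tau|S|\tau'\rangle|^2$. The matrix element vanishes unless the pair is admissible. For an admissible pair every up step $k\to k+1$ is matched with a down step $k+1\to k$, so the squared modulus is the weight above.

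An up step forces $\tau_j=1$ and a down step forces $\tau_j=-1$. On a flat step $\tau_j=\tau_j'$ takes either sign with the same weight. This gives the law of the path and \eqref{eq:split}. As $k_n=0$, weighting by $e^{th_n(1)}$ multiplies each flat step by $\cosh t$, which proves the first identity in \eqref{eq:main}.

Finally, test the stationary equation \eqref{eq:lindblad} against $\sigma_1^z$. The Hamiltonian contributes $-4J_n$ and the reservoir contributes $4\eps\PP_n(\tau_1=-1)$. The event $\tau_1=-1$ forces a flat first step, of weight $d_0=1$. Hence $J_n=\eps\PP_n(\tau_1=-1)=\eps Z_{n-1}/(2Z_n)$.
\end{proof}

From now on $\PP_n$ also denotes the law of the pair $(\tau,\tau')$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

\section{Proofs for the easy-plane phase}\label{sec:plane}
Here $\Delta=\cos\lambda$ with $0<\lambda<\pi$. The functions $d$ and $b$ are $\pi$-periodic in $\theta$ and locally Lipschitz in $(\lambda,\theta)$. They satisfy
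\[
b\ge0,\qquad d\ge d_*:=\min\{1,\eps^2/(4\sin^2\lambda)\}>0.
\]
We use repeatedly that the norm of a bounded symmetric matrix with nonnegative entries is the maximum of its spectrum.

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{lem:edge}
We have $\max\operatorname{supp}\nu_0=\|T\|=\Lambda(\lambda)$, and $Z_n/Z_{n-1}\to\Lambda(\lambda)$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda/\pi=p/m$ in lowest terms. Then $b(k\lambda)=0$ exactly when $m$ divides $k+1$. So $T$ and $H_{\lambda,0}$ are both direct sums of copies of one irreducible block, indexed by $\{0,\dots,m-1\}$. All three numbers equal the Perron eigenvalue of this block.

Suppose next that $\lambda/\pi$ is irrational. All $b_k$ with $k\ge0$ are positive, so $|0\rangle$ is cyclic and $\operatorname{supp}\nu_0$ is the spectrum of $T$. As $T$ is a compression of $H_{\lambda,0}$, we have $\|T\|\le\Lambda(\lambda)$. Conversely, $\{k\lambda:k\ge0\}$ is dense modulo $\pi$. Hence the compression of $H_{\lambda,0}$ to any finite interval is a limit of compressions of $T$, and $\|T\|\ge\Lambda(\lambda)$.

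In both cases $T-d_*I$ has nonnegative entries, so its norm is $\Lambda-d_*$. Therefore $\operatorname{supp}\nu_0\subset[-\Lambda+2d_*,\Lambda]$. The high moments of $\nu_0$ are then dominated by any neighborhood of $\Lambda$, and their ratio tends to $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:cont}
The function $\Lambda^*$ is continuous. It equals $\Lambda$ at irrational $\lambda/\pi$, and $0\le\Lambda^*-\Lambda\le C/m$ at $\lambda=\pi p/m$, with $C$ locally bounded.
\end{lemma}

\begin{proof}
Continuity of spectral edges is classical for operators of this type \cite{AMS,Bel}, and here the proof is short. Let $\Lambda_\ell(\lambda)$ be the maximum over $\theta$ of the norm of the compression of $H_{\lambda,\theta}$ to $\ell$ consecutive sites. It is continuous in $\lambda$.

There are $\ell$ ways to delete every $\ell$-th bond of $H_{\lambda,\theta}$, and each leaves an operator of norm at most $\Lambda_\ell$. The average of these $\ell$ operators differs from $H_{\lambda,\theta}$ by $1/\ell$ times its off-diagonal part. Thus
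\[
\Lambda_\ell\le\Lambda^*\le\Lambda_\ell+\ell^{-1}\max b .
\]
So $\Lambda^*$ is a locally uniform limit of continuous functions.

The function $\theta\mapsto\|H_{\lambda,\theta}\|$ is Lipschitz and has periods $\pi$ and $\lambda$. It is therefore constant if $\lambda/\pi$ is irrational, and it has period $\pi/m$ if $\lambda=\pi p/m$.
\end{proof}

\begin{lemma}\label{lem:jump}
If $\lambda/\pi$ is rational, then $\Lambda^*(\lambda)>\Lambda(\lambda)$.
\end{lemma}

\begin{proof}
Let $\lambda=\pi p/m$ in lowest terms. Let $v=(v_0,\dots,v_{m-1})$ be the strictly positive unit Perron vector of the block, extended periodically to $\Z$. The operator $H_{\lambda,\theta}$ has period $m$. Testing it on long truncations of $v$ gives
\[
\|H_{\lambda,\theta}\|\ge F(\theta):=\sum_{k=0}^{m-1}\left(d(\theta+k\lambda)v_k^2+b(\theta+k\lambda)v_kv_{k+1}\right),
\]
and $F(0)=\Lambda(\lambda)$. All terms of $F$ are smooth near $\theta=0$ except the last one. That term is $|\sin\theta|$ times a smooth positive function. Hence
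\[
F(\theta)+F(-\theta)-2F(0)=c|\theta|+O(\theta^2),\qquad c>0,
\]
and for small $\theta\neq0$ at least one of $F(\pm\theta)$ exceeds $F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The limit of $J_n$ follows from \eqref{eq:main} and Lemma \ref{lem:edge}. Since $\Lambda\ge d_0=1$, Lemmas \ref{lem:cont} and \ref{lem:jump} give the comparison with $J^*$. When $\lambda'\to\lambda$ with $\lambda'\neq\lambda$, the denominators of the rational values of $\lambda'/\pi$ tend to infinity. So $J(\lambda')\to J^*(\lambda)$, which proves the last assertion.
\end{proof}

\begin{remark}\label{rem:harper}
If $\eps=2\sin\lambda$, then $g=0$, $d=1$ and $b(\theta)=2|\sin(\theta+\lambda)|$. Up to the signs of its entries, $2(H_{\lambda,\theta}-I)$ is then the critical almost Mathieu operator in the chiral gauge \cite{JK}. For irrational $\lambda/\pi$ this gives
\[
J(\lambda)=\frac{\eps}{2+\|\mathcal A\|},\qquad(\mathcal Au)_k=u_{k+1}+u_{k-1}+2\cos(2k\lambda)u_k .
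\]
In this case $\nu_t$ is the translate of $\nu_0$ by $\cosh t-1$. Hence \eqref{eq:main} gives $\E\,e^{th_n(1)/\sqrt n}\to e^{t^2/(2\Lambda)}$. So the total magnetization is asymptotically normal, whether or not $\lambda/\pi$ is rational.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}
In \eqref{eq:split}, $\max_j|R_j|/\sqrt n$ is tight by Kolmogorov's inequality. It therefore suffices to study the gap path.

\begin{proof}[Proof of (i)]
We use Carne's argument \cite{Car}. Let $X_j$ be a simple random walk and let $\mathsf C_r$ be the Chebyshev polynomials of the first kind. Then $x^j=\E\,\mathsf C_{|X_j|}(x)$. The operator $\mathsf C_r(T/\Lambda)$ has norm at most $1$, and its $(0,k)$ entry vanishes for $r<k$. Hence
\[
T^j(0,k)\le\Lambda^j\,\PP(|X_j|\ge k)\le2\Lambda^je^{-k^2/(2j)}.
\]
It follows that
\[
\PP_n(k_j=k)=\frac{T^j(0,k)\,T^{n-j}(k,0)}{Z_n}\le\frac{2\Lambda^n}{Z_n}e^{-k^2/(2n)} .
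\]
By Lemma \ref{lem:edge}, $\Lambda^n/Z_n=e^{o(n)}$. A union bound over $j\le n$ and $\delta n\le k\le n$ shows that $\max_jk_j/n\to0$ in probability.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\lambda=\pi p/m$, and let $v$ be as in Lemma \ref{lem:jump}. The gap path stays in $\{0,\dots,m-1\}$. It is the Markov chain with transition probabilities $T(k,k')v_{k'}/(\Lambda v_k)$, started at $0$ and conditioned on $k_n=0$. This chain is irreducible and aperiodic with stationary law $(v_k^2)$, so the conditioning event has probability bounded away from zero.

By the ergodic theorem, the number of flat steps up to time $nx$, divided by $n$, converges to $Dx$ in probability and uniformly in $x$, where
\begin{equation}\label{eq:D}
D=\frac1{\Lambda}\sum_{k=0}^{m-1}d_kv_k^2 .
\end{equation}
Now apply Donsker's theorem to the signs in \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of (iii)]
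For fixed $n$ the law $\PP_n$ is continuous in $\lambda$. So for each $r\ge1$ the set
\[
O_r=\{\lambda:\ \PP_n(\|h_n\|_\infty>a_n)>1-1/r\text{ for some }n\ge r\}
\]
is open. By Baire's theorem it suffices to show that $O_r$ accumulates at every $\lambda_0=\pi p/m$.

By Lemma \ref{lem:jump} and periodicity, there is $\theta_*\in(0,\pi/m)$ with $\|H_{\lambda_0,\theta_*}\|>\Lambda(\lambda_0)$. Choose
\[
\Lambda(\lambda_0)<\Lambda_1<\Lambda_2<\|H_{\lambda_0,\theta_*}\|,
\]
and choose $\ell$ such that the compression of $H_{\lambda_0,\theta_*}$ to $\{0,\dots,\ell-1\}$ has norm greater than $\Lambda_2$. Take $\lambda=\lambda_0+\delta$ with $\delta=K/n$, where $K>2\pi$ is fixed below and $n$ is large. The constants in this proof do not depend on $K$.

On $\{0\le k\le c_0/\delta\}$ the entries of $T$ differ from those at $\lambda_0$ by $O(c_0+\delta)$. If $c_0$ is small, this compression has norm at most $\Lambda_1$. Thus
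\begin{equation}\label{eq:low}
\PP_n\big(\max_jk_j\le c_0/\delta\big)\le\Lambda_1^n/Z_n .
\end{equation}

To bound $Z_n$ from below, let $k_*$ be a multiple of $m$ nearest to $\theta_*/\delta$. Then $k_*\lambda\to\theta_*$ modulo $\pi$. So the compression of $T$ to $W=\{k_*,\dots,k_*+\ell-1\}$ has norm at least $\Lambda_2$. Let $s$ be the largest even integer not exceeding $n-2(k_*+\ell)$. Taking the trace of the $s$-th power of the compression, we find $k'\in W$ with $T^s(k',k')\ge\Lambda_2^s/\ell$.

Consider the paths that climb straight to $k'$, return to $k'$ after $s$ further steps, descend straight to $0$, and stay there. They give
\[
Z_n\ge\ell^{-1}\Lambda_2^s\prod_{k=1}^{k'}(b_{k-1}/2)^2 .
\]
For $1\le k\le k'$ we have $0<k\delta\le\theta_*+o(1)<\pi/m$. Hence $k\lambda$ is at distance at least $ck\delta$ from $(\pi/m)\Z$, and
\[
b_{k-1}\ge\eps|\sin k\lambda|\ge ck\delta .
\]
Since $k'!\ge(k'/e)^{k'}$ and $k'\delta\to\theta_*$, the product is at least $e^{-C/\delta}$. Also $n-s=O(1/\delta)$. Therefore $Z_n\ge e^{-Cn/K}\Lambda_2^n$.

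Fix $K$ so large that $C/K<\log(\Lambda_2/\Lambda_1)$. Then the right side of \eqref{eq:low} tends to zero. By \eqref{eq:split}, $\|h_n\|_\infty\ge c_0n/(2K)>a_n$ with probability tending to one. So $\lambda_0+K/n\in O_r$ for all large $n$.
\end{proof}

\section{Proofs for the isotropic point}\label{sec:iso}
Here $[k]^2=k^2$ and $g=\eps^2/4$. Put $y=2/\eps$. By \eqref{eq:db},
\begin{equation}\label{eq:isodb}
d_k=\frac{\eps^2}4(k^2+y^2),\qquad b_k=\frac{\eps^2}4(k+1)\sqrt{k^2+4y^2}.
\end{equation}

\subsection{The orthogonality measure and the current}

\begin{lemma}\label{lem:hahn}
Let $\kappa=\frac14-2y^2$. For all $n\ge0$,
\[
Z_n=(-1)^n\frac{2\pi y}{\sinh2\pi y}+\Big(\frac{\eps^2}8\Big)^n\int_0^\infty(x^2+\kappa)^nw(x)\,dx,
\]
where
\[
w(x)=\frac{8y\sinh(2\pi y)\,x\sinh\pi x}{(x^2+\frac14)(\cosh2\pi x+\cosh4\pi y)} .
\]
\end{lemma}

\begin{proof}
We use the following facts from \cite[Section 9.3]{KLS}. The continuous dual Hahn polynomials with parameters $\mathsf a,\mathsf b,\mathsf c$, in the variable $x^2$, have a Jacobi matrix with diagonal entries $\mathsf A_k+\mathsf C_k-\mathsf a^2$ and squared off-diagonal entries $\mathsf A_k\mathsf C_{k+1}$. Here
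\[
\mathsf A_k=(k+\mathsf a+\mathsf b)(k+\mathsf a+\mathsf c),\qquad\mathsf C_k=k(k+\mathsf b+\mathsf c-1).
\]
Suppose $-1<\mathsf a<0$, $\mathsf c=\bar{\mathsf b}$ and $\operatorname{Re}(\mathsf a+\mathsf b)>0$. Then the normalized orthogonality measure has density
\[
\frac1{2\pi\Gamma(\mathsf a+\mathsf b)\Gamma(\mathsf a+\mathsf c)\Gamma(\mathsf b+\mathsf c)}\left|\frac{\Gamma(\mathsf a+ix)\Gamma(\mathsf b+ix)\Gamma(\mathsf c+ix)}{\Gamma(2ix)}\right|^2,\qquad x>0,
\]
and one atom at $x^2=-\mathsf a^2$, of mass $\Gamma(\mathsf b-\mathsf a)\Gamma(\mathsf c-\mathsf a)/(\Gamma(-2\mathsf a)\Gamma(\mathsf b+\mathsf c))$.

Take $\mathsf b=\frac12+2iy$ and let $\mathsf a\downarrow-\frac12$. By Stirling's formula and dominated convergence, all moments pass to the limit. The limiting Jacobi matrix has diagonal entries $2k^2+4y^2-\frac14$ and squared off-diagonal entries $(k+1)^2(k^2+4y^2)$. By \eqref{eq:isodb} it equals $8\eps^{-2}T-\kappa I$.

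The identities $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ and $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$ turn the density into $w$ and the mass into $2\pi y/\sinh2\pi y$. At the atom, $\eps^2(x^2+\kappa)/8=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
In Lemma \ref{lem:hahn}, the range $x\le n/10$ contributes $O((n/10)^{2n})$ to the integral. This is exponentially small compared with $\Gamma(2n)\pi^{-2n}$, and the atom is negligible too. For $x\ge n/10$ we have, uniformly,
\[
(x^2+\kappa)^nw(x)=C_0\,x^{2n-1}e^{-\pi x}\left(1+\frac{n\kappa-\frac14}{x^2}+\binom n2\frac{\kappa^2}{x^4}+O(n^{-3})\right),
\]
with $C_0=8y\sinh2\pi y$. Integrating, we obtain for some constant $\kappa'$
\begin{equation}\label{eq:Zn}
Z_n=C_0\Big(\frac{\eps^2}{8\pi^2}\Big)^n\Gamma(2n)\left(1+\frac{\pi^2\kappa}{4n}+\frac{\kappa'}{n^2}+O(n^{-3})\right).
\end{equation}
Hence
\[
\frac{Z_n}{Z_{n-1}}=\frac{\eps^2}8\left(\frac{(2n-1)(2n-2)}{\pi^2}-\kappa\right)+O(n^{-1}).
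\]
Now substitute $\kappa=\frac14-8\eps^{-2}$ and $4(2n-1)(2n-2)=(4n-3)^2-1$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii)}
In the rest of this section we divide every step weight $\omega$ by $\eps^2/4$, which does not change $\PP_n$. Write $\hat k=\max(k,1)$. By \eqref{eq:isodb}, for $|k-k'|\le1$,
\begin{equation}\label{eq:chi}
\omega(k,k')=\hat k\,\hat k'\,\chi(k,k'),\qquad|\log\chi(k,k')|\le C/\hat k^2 .
\end{equation}

We compare $\PP_n$ with a product measure. Under $\Q$, let all the $\tau_j$ and $\tau_j'$ be independent, with means $m_j$ and $-m_j$, where $m_j=\cos(\pi(j-\frac12)/n)$. Then
\[
\Q(\tau,\tau')\propto\exp\sum_{j=1}^np_j(k_j-k_{j-1}),\qquad p_j=2\log\cot\frac{\pi(j-\frac12)}{2n}.
\]
The mean gap under $\Q$ is
\[
\mu_j=\sum_{i\le j}m_i=\frac{\sin(\pi j/n)}{2\sin(\pi/2n)}.
\]
It vanishes at $j=n$ and is comparable to $\min(j,n-j)$. The midpoint rule gives, for $1\le j\le n-1$,
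\begin{equation}\label{eq:r}
r_j:=p_j-p_{j+1}=\int_{j-1/2}^{j+1/2}\frac{2\pi\,ds}{n\sin(\pi s/n)}=\frac2{\mu_j}+O(\mu_j^{-3}).
\end{equation}
Put $u_j=k_j-\mu_j$ and $\Q^0=\Q(\,\cdot\mid k_n=0)$. Summation by parts shows that the density of $\PP_n$ with respect to $\Q^0$ is proportional to $e^{G_n}\mathbf 1\{\min_jk_j\ge0\}$, where
\[
G_n=\sum_{j=1}^{n-1}\Big(2\log\frac{\hat k_j}{\mu_j}-r_ju_j\Big)+\sum_{j=1}^n\log\chi(k_{j-1},k_j).
\]

\begin{lemma}\label{lem:upper}
We have $G_n\le C$ for all $n$ and all admissible pairs.
\end{lemma}

\begin{proof}
Let $\varphi(z)=\log z-z+1$, which is nonpositive. For an admissible pair, $0\le k_j\le\min(j,n-j)$, so $|u_j|\le C\mu_j$. By \eqref{eq:chi} and \eqref{eq:r},
\[
G_n\le C+\sum_{j=1}^{n-1}\left(2\varphi(\hat k_j/\mu_j)+C\hat k_j^{-2}+C\mu_j^{-2}\right),
\]
and $\sum_j\mu_j^{-2}\le C$. The indices with $\hat k_j\ge\mu_j/2$ therefore contribute at most $C$ in total.

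Suppose $\hat k_j<\mu_j/2$. If $\hat k_j$ exceeds a suitable constant, then $2\varphi(\hat k_j/\mu_j)\le2\varphi(1/2)\le-C\hat k_j^{-2}$. If not, the inequality $2\varphi(\hat k_j/\mu_j)\le-C\hat k_j^{-2}$ still holds once $\mu_j$ exceeds a constant. This leaves a bounded number of indices, each contributing at most $C$.
\end{proof}

Let $\beta$ be the process $\B'_{V(x)}$ conditioned to vanish at $x=1$, where $\B'$ is a Brownian motion independent of $\B$. Define $\gamma_n,\beta_n\in C[0,1]$ by linear interpolation of
\[
\gamma_n(j/n)=\frac1{2\sqrt n}\sum_{i\le j}(\tau_i+\tau_i'),\qquad\beta_n(j/n)=\frac{u_j}{\sqrt n}.
\]

\begin{lemma}\label{lem:conv}
Under $\Q^0$ we have $\min_jk_j\ge0$ with probability tending to one, and for some constant $G_\infty$,
\[
(\gamma_n,\beta_n,G_n)\Rightarrow\left(\B_{V(\cdot)},\ \beta,\ G_\infty-\pi^2\int_0^1\frac{\beta_x^2}{\sin^2\pi x}\,dx\right).
\]
\end{lemma}

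\begin{proof}
Under $\Q$, the variables $(\tau_j\pm\tau'_j)/2$ are uncorrelated, and each has variance $(1-m_j^2)/2$. Since $V'(x)=\frac12\sin^2\pi x$, Donsker's theorem gives $(\gamma_n,\beta_n)\Rightarrow(\B_{V(\cdot)},\B'_{V(\cdot)})$ under $\Q$.

For $x<1$, the law of the first $j=\lfloor nx\rfloor$ steps under $\Q^0$ has density
\[
\frac{\Q(k_n-k_j=-k)}{\Q(k_n=0)}\bigg|_{k=k_j}
\]
with respect to $\Q$. Up to deterministic shifts, $k_n$ and $k_n-k_j$ are sums of independent Bernoulli variables with variance of order $n$. By the local limit theorem for such sums (see \cite{Pit}), this density is bounded and converges to the corresponding ratio of Gaussian densities. The same holds for the last $\lfloor nx\rfloor$ steps. This proves that $(\gamma_n,\beta_n)\Rightarrow(\B_{V(\cdot)},\beta)$ under $\Q^0$.

It also lets us transfer estimates on each half of the path from $\Q$ to $\Q^0$, at the cost of a constant. Let $j\le n/2$. Under $\Q$, step $j$ fails to be an up step with probability at most $Cj^2/n^2$, and $\operatorname{Var}k_j\le Cj^3/n^2$. With the symmetric bounds for $j\ge n/2$, we get three facts under $\Q^0$.
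\begin{enumerate}
\item[(a)] $\E u_j^2\le C\mu_j^3/n^2$ for all $j$.
\item[(b)] With probability tending to one, the first $\lfloor\sqrt n\rfloor$ steps are up steps and the last $\lfloor\sqrt n\rfloor$ steps are down steps.
\item[(c)] $\max_{0<j<n}|u_j|/\mu_j\to0$ in probability. Indeed, by Kolmogorov's inequality, the maximum over $2^l\le j\le\min(2^{l+1},n/2)$ exceeds $\delta$ with probability at most $C2^l/(\delta^2n^2)$. These bounds sum to $O(1/n)$.
\end{enumerate}
By (c), $k_j\ge\mu_j/2>0$ for all $0<j<n$ with probability tending to one. By (b) and \eqref{eq:chi}, the second sum in $G_n$ then converges in probability to $G_\infty=2\sum_{k\ge0}\log\chi(k,k+1)$. By (c) and \eqref{eq:r}, the first sum is
\[
-(1+o(1))\sum_{j=1}^{n-1}\frac{u_j^2}{\mu_j^2}+o(1)
\]
in probability. By (a), the terms with $\min(j,n-j)\le\delta n$ have total mean at most $C\delta^2$. The other terms form a Riemann sum for $\pi^2\int_\delta^{1-\delta}\beta_n^2/\sin^2\pi x\,dx$. Let $n\to\infty$ and then $\delta\downarrow0$.
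\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
We have $h_n(j/n)=\mu_j+\sqrt n\,(\gamma_n+\beta_n)(j/n)$, and $\mu_j=\frac n\pi\sin(\pi j/n)+O(1)$. By Lemmas \ref{lem:upper} and \ref{lem:conv} and bounded convergence, $(\gamma_n,\beta_n)$ converges under $\PP_n$ to a pair of independent processes. The first is $\B_{V(\cdot)}$. The second has the law of $\beta$ reweighted by $\exp(-\pi^2\int\beta^2/\sin^2\pi x\,dx)$.

This law is centered Gaussian. Its Cameron--Martin space consists of the functions vanishing at $0$ and $1$ for which the form
\[
\langle\phi,\phi\rangle=2\int_0^1\frac{(\phi')^2+\pi^2\phi^2}{\sin^2\pi x}\,dx
\]
is finite, and its covariance is the reproducing kernel of this form. Put $\tilde f(x)=f(1-x)$. Direct differentiation shows that both $f$ and $\tilde f$ solve
\[
\Big(\frac{\phi'}{\sin^2\pi x}\Big)'=\frac{\pi^2\phi}{\sin^2\pi x},
\qquad\text{and that}\qquad f'\tilde f-f\tilde f'=\pi^2\sin^2\pi x .
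\]
Let $\mathcal K$ be the symmetric kernel \eqref{eq:cov}. Since $f(x)=O(x^3)$ and $f'(x)=O(x^2)$ at $0$, the function $\mathcal K(\cdot,x')$ lies in the space, and integration by parts produces no terms at $0$ or $1$. The jump of its derivative at $x'$ gives $\langle\mathcal K(\cdot,x'),\phi\rangle=\phi(x')$. So the second process is $\mathbb G$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(iii)}
As was done for the open TASEP in \cite{BZ}, we first obtain large deviations for the two layers and then project. Let $\mathcal E(\phi,\psi)$ be the integral in the definition of $I$. It is lower semicontinuous in the uniform norm, and it is finite only on a compact set of Lipschitz pairs.

By \eqref{eq:Zn}, the total weight of the admissible pairs is
\[
n^{2n}\exp\Big(2n\log\frac2{e\pi}+o(n)\Big).
\]
By Mogulskii's theorem \cite[Theorem 5.1.2]{DZ}, the number of pairs $(\tau,\tau')$ whose rescaled profiles $(h_n/n,k_{n\cdot}/n)$ are near $(\phi,\psi)$ has exponential rate $-\int(\Phi(\phi')+\Phi(\phi'-2\psi'))$, in the usual sense of upper and lower bounds.

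\emph{Upper bound.} We have $\omega(k,k')\le(k'+1+2y)^2$. So for $\delta>0$ and large $n$, the weight of a pair is at most $n^{2n}\exp(2\sum_j\log(k_j/n+\delta))$. The functional $\int\log(\psi+\delta)$ is bounded and continuous on the compact set of admissible limiting profiles. Varadhan's upper bound therefore applies on each closed set, with $\log\psi$ replaced by $\log(\psi+\delta)$. As $\delta\downarrow0$, the infima converge to the infimum of $\mathcal E$, by monotonicity and compactness.

\emph{Lower bound.} Let $\mathcal E(\phi,\psi)<\infty$, and put $m=\lfloor\delta n\rfloor$ and $n'=n-3m$. Build admissible pairs in four parts:
\begin{enumerate}
\item $m$ up steps;
\item $n'$ steps whose increments stay within $m/2$ of the profile $n'(\phi,\psi)(\cdot/n')$;
\item $m$ steps that bring the gap monotonically back to $m$;
\item $m$ down steps.
\end{enumerate}
The rescaled profiles of these pairs are within $O(\delta)$ of $(\phi,\psi)$. After $i$ steps of the second part, the gap is at least $n'\psi(i/n')+m/2$. Moreover $\omega(k,k')\ge\min(k,k')^2$ and $\omega(0,1)=2y$. So each of these pairs has weight at least
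\[
n^{2n}\exp\Big(2n'\int_0^1\log\psi\,dx-Cn\delta\log(1/\delta)\Big)
\]
for small $\delta$ and large $n$. Counting the choices in the second part by Mogulskii's theorem and letting $\delta\downarrow0$ gives the matching lower bound.

Thus the pair of profiles satisfies a large deviation principle with good rate function $\mathcal E+2\log(2/(e\pi))$. The contraction principle gives $I$.

\emph{The total magnetization.} By Varadhan's lemma, the limit in \eqref{eq:agm} equals
\[
\sup_{\phi,\psi}\big(t\phi(1)-\mathcal E(\phi,\psi)\big)-2\log\frac2{e\pi}.
\]
Put $N(p)=2\cosh t+2\cosh p$. Use $am-\Phi(m)\le\log(2\cosh a)$ twice, with $a=(t+p)/2$ and $a=(t-p)/2$. For every real $p$ this gives
\begin{equation}\label{eq:leg}
t\phi'-\Phi(\phi')-\Phi(\phi'-2\psi')\le\log N(p)-(p-t)\psi'.
\end{equation}
If $\psi'=N'(p)/N(p)$, there is a value of $\phi'$ for which equality holds.

The substitution $z=e^{p/2}$ and Gauss's integral for the arithmetic--geometric mean give
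\[
\int_{\mathbb R}\frac{dp}{\sqrt{N(p)}}=\int_0^\infty\frac{2\,dz}{\sqrt{(z^2+e^t)(z^2+e^{-t})}}=\frac2\varrho,
\qquad\varrho:=\frac2\pi\operatorname{AGM}(e^{t/2},e^{-t/2}).
\]
So the equation $p'=-2\sqrt{N(p)}/\varrho$ has a solution that decreases from $+\infty$ to $-\infty$ on $(0,1)$, with logarithmic singularities at both ends. Put $\psi_*=\varrho/\sqrt{N(p)}$. Then $p'=-2/\psi_*$ and $\psi_*'=N'(p)/N(p)$, and $\psi_*$ vanishes at both ends.

Integrate \eqref{eq:leg} with this $p$ and integrate by parts. Using $\log z-z\le-1$ with $z=\psi/\psi_*$, we get
\[
t\phi(1)-\mathcal E(\phi,\psi)\le\int_0^1\Big(\log N(p)+2\log\psi-\frac{2\psi}{\psi_*}\Big)dx\le2\log\varrho-2 .
\]
Both inequalities are equalities for $\psi=\psi_*$ and the corresponding $\phi$. This proves \eqref{eq:agm}.\qed

\section{Proof for the easy-axis phase}\label{sec:axis}
Here $[k]^2=\sinh^2\eta k/\sinh^2\eta$ and $g>0$. Put $\bar g=g/(4\sinh^2\eta)$. By \eqref{eq:db}, for $|k-k'|\le1$,
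\[
\omega(k,k')=\bar g\,e^{\eta(k+k')}\chi(k,k'),\qquad|\log\chi(k,k')|\le Ce^{-2\eta k},
\]
with a new function $\chi$. If $k_n=0$, then $2\sum_jk_j=\sum_jc_j(\tau_j-\tau_j')$.

Let $\Q$ now be the product probability measure $\mathcal N_n^{-1}\exp(\eta\sum_jc_j(\tau_j-\tau_j'))$. Let $\Theta_n=\prod_j\chi(k_{j-1},k_j)$ for admissible pairs, and $\Theta_n=0$ otherwise. Then $d\PP_n/d\Q$ is proportional to $\Theta_n$, and
\begin{equation}\label{eq:axisZ}
2^nZ_n=\bar g^{\,n}\mathcal N_n\,\E_\Q\Theta_n .
\end{equation}

\begin{lemma}\label{lem:theta}
Let $\Theta=\prod_{k\ge0}\chi(k,k+1)^2$. Then $\Q(k_n=0)\ge c$, and
\[
\E_\Q\big|\Theta_n-\Theta\,\mathbf 1\{k_n=0\}\big|\to0 .
\]
\end{lemma}

\begin{proof}
Call $j$ a defect if $(\tau_j,\tau_j')\neq(\operatorname{sgn}c_j,-\operatorname{sgn}c_j)$, and let $r$ be the number of defects. Under $\Q$ these events are independent, with probabilities at most $2e^{-2\eta|c_j|}$. So $\E_\Q e^{ar}$ is bounded in $n$ for every $a$. The same bound shows that the path with no defects, apart from one flat middle step when $n$ is odd, has probability at least $c$. This path has $k_n=0$.

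On $\{k_n=0\}$ we have $k_j\ge\min(j,n-j)-2r$. For an admissible pair it follows that $\sum_je^{-2\eta k_j}\le C(1+r)$, and so $\Theta_n\le e^{C(1+r)}$. Hence $\Theta_n$ is uniformly integrable.

With probability tending to one, $r\le n/16$ and there is no defect within distance $n/4$ of either end. On this event, if $k_n=0$, the pair is admissible and $\Theta_n=\Theta+o(1)$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $q=e^{-2\eta}$. Among the $\tau$ with $\sum_j\tau_j=m$, the sum $\sum_jc_j\tau_j$ is largest when all plus signs come first. Its value there is $(n^2-m^2)/4$, and each inversion lowers it by $2$. Therefore
\begin{equation}\label{eq:qbin}
\sum_{\tau:\,\sum\tau_j=m}e^{\eta\sum_jc_j\tau_j}=e^{\eta(n^2-m^2)/4}\begin{bmatrix}n\\(n+m)/2\end{bmatrix}_q .
\end{equation}
By reflection, the same formula holds for $\tau'$ with $-c_j$ in place of $c_j$. The $q$-binomial coefficient is at most $\Pi=\prod_{i\ge1}(1-q^i)^{-1}$, and it converges to $\Pi$ for fixed $m$.

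The event $k_n=0$ says that $\sum\tau_j=\sum\tau_j'$. Summing the square of \eqref{eq:qbin} over $m$ gives
\[
\mathcal N_n\,\Q(k_n=0)\sim\Pi^2e^{\eta n^2/2}\vartheta_n .
\]
By \eqref{eq:axisZ} and Lemma \ref{lem:theta},
\[
2^nZ_n\sim\Theta\,\Pi^2\,\bar g^{\,n}e^{\eta n^2/2}\vartheta_n .
\]
The asymptotics of $J_n=\eps Z_{n-1}/(2Z_n)$ follow.

Lemma \ref{lem:theta} also shows that the total variation distance between $\PP_n$ and $\Q(\,\cdot\mid k_n=0)$ tends to zero. By \eqref{eq:qbin}, the $\tau$-marginal of the latter is proportional to
\[
e^{\eta\sum_jc_j\tau_j}\,e^{-\eta m^2/4}\begin{bmatrix}n\\(n+m)/2\end{bmatrix}_q,\qquad m=\sum_j\tau_j .
\]
Under the measure in the statement of the theorem, $m$ is tight, again by \eqref{eq:qbin}. Replacing the $q$-binomial coefficient by its limit $\Pi$ therefore changes the normalized law by $o(1)$ in total variation.
\end{proof}

\begin{thebibliography}{99}
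\bibitem{AMS} J. Avron, P. van Mouche and B. Simon, On the measure of the spectrum for the almost Mathieu operator, \emph{Comm. Math. Phys.} 132 (1990).
\bibitem{Bel} J. Bellissard, Lipschitz continuity of gap boundaries for Hofstadter-like spectra, \emph{Comm. Math. Phys.} 160 (1994).
\bibitem{BCPR} G. Benenti, G. Casati, T. Prosen and D. Rossini, Negative differential conductivity in far-from-equilibrium quantum spin chains, \emph{EPL} 85 (2009).
\bibitem{BW} W. Bryc and Y. Wang, Limit fluctuations for density of asymmetric simple exclusion processes with open boundaries, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 2169--2194.
\bibitem{BWes} W. Bryc and J. Weso\l owski, Asymmetric simple exclusion process with open boundaries and quadratic harnesses, \emph{J. Stat. Phys.} 167 (2017).
\bibitem{BZ} W. Bryc and P. Zatitskii, A two-line representation of stationary measure for open TASEP, \emph{Electron. J. Probab.} 29 (2024).
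\bibitem{BP} B. Bu\v ca and T. Prosen, Connected correlations, fluctuations and current of magnetization in the steady state of boundary driven XXZ spin chains, \emph{J. Stat. Mech.} (2016).
\bibitem{Car} T. K. Carne, A transmutation formula for Markov chains, \emph{Bull. Sci. Math.} 109 (1985).
\bibitem{CK} I. Corwin and A. Knizel, Stationary measure for the open KPZ equation, \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DEL} B. Derrida, C. Enaud and J. L. Lebowitz, The asymmetric exclusion process and Brownian excursions, \emph{J. Stat. Phys.} 115 (2004).
\bibitem{DLS} B. Derrida, J. L. Lebowitz and E. R. Speer, Exact large deviation functional of a stationary open driven diffusive system: the asymmetric exclusion process, \emph{J. Stat. Phys.} 110 (2003).
\bibitem{HW} Z. Himwich and Y. Wang, The Laplace transform of the stationary measure of the open KPZ equation in the shock region, arXiv:2610.30699.
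\bibitem{JK} S. Jitomirskaya and I. Krasovsky, Critical almost Mathieu operator: hidden singularity, gap continuity, and the Hausdorff dimension of the spectrum, arXiv:1909.04429.
\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{LPS} G. T. Landi, D. Poletti and G. Schaller, Nonequilibrium boundary-driven quantum systems: models, methods, and properties, \emph{Rev. Mod. Phys.} 94 (2022).
\bibitem{MP} U. Marzolino and T. Prosen, Fisher information approach to nonequilibrium phase transitions in a quantum XXZ spin chain with boundary noise, \emph{Phys. Rev. B} 96 (2017).
\bibitem{Pit} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, \emph{J. Combin. Theory Ser. A} 77 (1997).
\bibitem{Pro11a} T. Prosen, Open XXZ spin chain: nonequilibrium steady state and a strict bound on ballistic transport, \emph{Phys. Rev. Lett.} 106 (2011), 217206.
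\bibitem{Pro11b} T. Prosen, Exact nonequilibrium steady state of a strongly driven open XXZ chain, \emph{Phys. Rev. Lett.} 107 (2011), 137201.
\bibitem{Pro12} T. Prosen, Comments on a boundary-driven open XXZ chain: asymmetric driving and uniqueness of steady states, \emph{Phys. Scr.} 86 (2012).
\bibitem{Pro15} T. Prosen, Matrix product solutions of boundary driven quantum chains, \emph{J. Phys. A} 48 (2015), 373001.
\bibitem{Yao} M. Yao, A. Lingenfelter, R. Belyansky, D. Roberts and A. A. Clerk, Hidden time reversal in driven XXZ spin chains: exact solutions and new dissipative phase transitions, \emph{Phys. Rev. Lett.} 134 (2025).
\end{thebibliography}

\end{document}
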